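\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vphi}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\ten}{\otimes}
\newcommand{\hten}{\otimes^h}
\newcommand{\id}{\textnormal{id}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\Irr}{\mathrm{Irr}(\mathbb{G})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LTQ}{L^2(\mathbb{G})}
\newcommand{\BE}{\mathcal{B}(E)}
\providecommand{\norm}[1]{\lVert#1\rVert}

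\begin{document}

\title[]{Haagerup duality for compact Kac algebras via matrix units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Alaghmandan, Crann and Neufang that the Haagerup dual of the convolution algebra $C(\G)$ of a compact Kac algebra is $\ell^\infty(\h{\G})$, completely isometrically and weak*-weak* homeomorphically. The proof does not need their hypothesis that $\h{\G}$ be weakly amenable, and it shows at the same time that $C(\G)$ is an operator algebra under convolution. It rests on the Peter--Weyl relations and the definition of the Haagerup norm.
\end{abstract}

\maketitle

\section{Introduction}

To a completely contractive Banach algebra $A$, Alaghmandan, Crann and Neufang \cite{ACN} associate the \emph{Haagerup dual}
$$A^h:=(A\hten_A A)^*.$$
Their main theorem shows that this construction recovers the dual of a compact quantum group from its convolution product. Namely, if $\G$ is a compact Kac algebra and $\h{\G}$ is weakly amenable, then
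\begin{equation}\label{e:main}C(\G)^h\cong\ell^\infty(\h{\G})\end{equation}
completely isometrically and weak*-weak* homeomorphically \cite[Theorem 5.8]{ACN}.

The result has classical antecedents. For a compact group $G$, Varopoulos \cite{V} proved that $C(G)$ is an operator algebra under convolution, and Spronk and Turowska \cite{ST} identified the Fourier algebra $A(G)$ with the part of $C(G)\hten C(G)$ invariant under diagonal translation (see also \cite{FSS}). For discrete groups the corresponding product is the pointwise one, for which Christensen \cite{Ch} has given an explicit Stinespring representation in the generality of reduced crossed products.

The proof of (\ref{e:main}) in \cite{ACN} has three stages. Convolution is first extended to $C(\G)\hten C(\G)$ by means of a dual Banach algebra structure on an extended Haagerup tensor product. A complete quotient map onto $\ell^1(\h{\G})$ is then constructed through the trace class operators on $\LTQ$, using several lemmas on the regular representation. Finally, weak amenability supplies an approximate identity with which the kernel of this map is determined.

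We work instead with the balanced bilinear maps which make up $C(\G)^h$, and allow them to take operator values. After fixing notation in Section \ref{s:2}, we show in Section \ref{s:3} that such a map $F$ is determined by the matrices
$$\h{F}^\al=F^{(n_\al)}(u^\al\odot u^\al),$$
where $u^\al$ runs through the irreducible unitary co-representations, and that $\norm{F}_{cb}=\sup_\al\norm{\h{F}^\al}$. Every bounded family of matrices occurs. This single statement replaces all three stages: matrix-valued maps give (\ref{e:main}), and the family $(u^\al)$ itself gives the operator algebra property. No kernel has to be determined, so weak amenability plays no role and (\ref{e:main}) holds for \emph{every} compact Kac algebra. In Section \ref{s:4} we specialize to groups, and remove weak amenability from the computation in \cite{ACN} of the Haagerup dual of the $A(G)$-module $C^*_\lm(G)$ as well.

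We use no result of \cite{ACN}, but we owe several ideas to it. The tensors $u^\al\odot u^\al$ are the finite-dimensional pieces of the right inverse used in the proof of \cite[Theorem 5.8]{ACN}, and our operator $Z$ is a concrete form of the factorization through row and column Hilbert spaces found there. Our use of the balancing relation is a matrix version of a calculation for $\ell^1$ in \cite[Proposition 4.1]{ACN}. What we add is the observation that this calculation makes the approximate identity superfluous, together with the operator-valued formulation, which disposes of the remaining machinery.

\section{Notation and Preliminaries}\label{s:2}

Our reference for operator spaces is \cite{ER}. Given operator spaces $X,Y$ and matrices $x\in M_{n,k}(X)$, $y\in M_{k,n}(Y)$, write $x\odot y=[\sum_p x_{ip}\ten y_{pj}]\in M_n(X\ten Y)$. The Haagerup norm of $w\in M_n(X\ten Y)$ is the infimum of $\norm{x}\norm{y}$ over all factorizations $w=x\odot y$, and $X\hten Y$ is the resulting completion.

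Let $E,H$ be Hilbert spaces, let $\pi:X\rightarrow\mc{B}(H)$ and $\sigma:Y\rightarrow\mc{B}(H)$ be complete contractions, and let $V:E\rightarrow H$, $Z:H\rightarrow H$ and $S:H\rightarrow E$ be bounded operators. Then
\begin{equation}\label{e:CS}F(x\ten y)=S\pi(x)Z\sigma(y)V\end{equation}
defines a map $F:X\hten Y\rightarrow\BE$ with $\norm{F}_{cb}\leq\norm{S}\norm{Z}\norm{V}$. Indeed, for matrices $x,y$ as above, $F^{(n)}(x\odot y)$ is the operator product
$$(1_n\ten S)\,[\pi(x_{ip})]\,(1_k\ten Z)\,[\sigma(y_{pj})]\,(1_n\ten V).$$
This is the trivial half of the Christensen--Sinclair representation theorem \cite{CS}; the other half will not be needed.

Suppose that $A$ is a Banach algebra, $X$ is a left Banach $A$-module, and both are operator spaces. Let $N$ be the closed span in $A\hten X$ of the elements $ab\ten x-a\ten b\cdot x$, where $a,b\in A$ and $x\in X$. A linear map on $A\hten X$ is \emph{balanced} if it vanishes on $N$. One sets $A\hten_AX=(A\hten X)/N$ and $X^h=(A\hten_AX)^*$. By the definitions of quotient and dual operator spaces,
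\begin{equation}\label{e:Mn}M_n(X^h)=\{F\in\mc{CB}(A\hten X,M_n)\mid F\text{ is balanced}\}\end{equation}
isometrically.

Now let $\G$ be a compact Kac algebra, that is, a compact quantum group whose Haar state $\vphi$ is a trace. Its reduced $C^*$-algebra $C(\G)$ acts on the GNS space $\LTQ$, with cyclic vector $\Omega$ satisfying $\vphi(a)=\la a\Omega,\Omega\ra$. We write $\Gam$ for the co-multiplication and $R$ for the antipode, which is a $*$-anti-automorphism of $C(\G)$. We need the following facts from Woronowicz's Peter--Weyl theory (see \cite{W} or \cite[Chapter 1]{NT}). The irreducible co-representations are represented by unitary matrices $u^\al=[u^\al_{ij}]\in M_{n_\al}(C(\G))$, $\al\in\Irr$, whose entries form a basis of a dense $*$-subalgebra $\A\subseteq C(\G)$. They satisfy $\Gam(u^\al_{ij})=\sum_k u^\al_{ik}\ten u^\al_{kj}$, $R(u^\al_{ij})=(u^\al_{ji})^*$, and
\begin{equation}\label{e:PW}\vphi\big((u^\be_{kl})^*u^\al_{ij}\big)=\vphi\big(u^\al_{ij}(u^\be_{kl})^*\big)=\frac{\delta_{\al\be}\delta_{ik}\delta_{jl}}{n_\al}.\end{equation}
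The von Neumann algebra of the dual quantum group is the $\ell^\infty$-direct sum
$$\ell^\infty(\h{\G})=\prod_{\al\in\Irr}M_{n_\al}.$$
The coordinate functionals $\om^\al_{ij}:T\mapsto T^\al_{ij}$ span a dense subspace of its predual $\ell^1(\h{\G})$.

The \emph{convolution} of $a,b\in C(\G)$ is $a\star b=(\vphi(R(a)\,\cdot\,)\ten\id)\Gam(b)$. Clearly $\norm{a\star b}\leq\norm{a}\norm{b}$, and by (\ref{e:PW}),
\begin{equation}\label{e:units}u^\al_{ij}\star u^\be_{kl}=\sum_p\vphi\big((u^\al_{ji})^*u^\be_{kp}\big)u^\be_{pl}=\frac{\delta_{\al\be}\delta_{jk}}{n_\al}u^\al_{il}.\end{equation}
In other words, the elements $n_\al u^\al_{ij}$ are matrix units for $\star$. In particular $\star$ is associative, and $(C(\G),\star)$ is a Banach algebra. Throughout Section \ref{s:3}, ``balanced'' refers to this product.

\section{Haagerup Duality for Compact Kac Algebras}\label{s:3}

For a Hilbert space $E$ and a linear map $F:C(\G)\hten C(\G)\rightarrow\BE$, define $\h{F}=(\h{F}^\al)_{\al\in\Irr}$ by
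$$\h{F}^\al:=F^{(n_\al)}(u^\al\odot u^\al)=\Big[\sum_{p=1}^{n_\al}F(u^\al_{ip}\ten u^\al_{pl})\Big]_{i,l}\in M_{n_\al}(\BE).$$

\begin{prop}\label{p:main} Let $\G$ be a compact Kac algebra and $E$ a Hilbert space. Then $F\mapsto\h{F}$ is an isometry from the space of balanced maps in $\mc{CB}(C(\G)\hten C(\G),\BE)$ onto $\prod_{\al}M_{n_\al}(\BE)$. Moreover, every such map satisfies
\begin{equation}\label{e:key}F(u^\al_{ij}\ten u^\be_{kl})=\frac{\delta_{\al\be}\delta_{jk}}{n_\al}\h{F}^\al_{il}.\end{equation}
\end{prop}

\begin{proof} Let $F$ be balanced and completely bounded. As $u^\al$ is unitary, $\norm{u^\al\odot u^\al}_h\leq1$, whence
$$\sup_\al\norm{\h{F}^\al}\leq\norm{F}_{cb}.$$
For each $1\leq p\leq n_\al$ we have $u^\al_{ij}=n_\al u^\al_{ip}\star u^\al_{pj}$ by (\ref{e:units}), and so
$$F(u^\al_{ij}\ten u^\be_{kl})=n_\al F\big(u^\al_{ip}\ten (u^\al_{pj}\star u^\be_{kl})\big)=\delta_{\al\be}\delta_{jk}F(u^\al_{ip}\ten u^\al_{pl}).$$
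Averaging over $p$ gives (\ref{e:key}). Since $\A\ten\A$ is dense, $\h{F}$ determines $F$.

It remains to show that every $T=(T^\al)\in\prod_\al M_{n_\al}(\BE)$ equals $\h{F}$ for some balanced $F$ with $\norm{F}_{cb}\leq\norm{T}$. By (\ref{e:PW}), both $\{\sqrt{n_\be}\,u^\be_{kl}\Omega\}$ and $\{\sqrt{n_\be}\,(u^\be_{pk})^*\Omega\}$ are orthonormal bases of $\LTQ$. Define an operator $Z$ on $\LTQ\ten E$ by
$$Z(u^\be_{kl}\Omega\ten\xi)=\sum_{p=1}^{n_\be}(u^\be_{pk})^*\Omega\ten T^\be_{pl}\xi, \qquad \xi\in E.$$
With the first basis in the domain and the second in the range, the matrix of $Z$ is block diagonal, having one block $T^\be$ for each pair $(\be,k)$. Thus $\norm{Z}=\norm{T}$. Let $V:E\rightarrow\LTQ\ten E$ be the isometry $V\xi=\Omega\ten\xi$, and put
\begin{equation}\label{e:F}F(a\ten b)=V^*(a\ten1)Z(b\ten1)V, \qquad a,b\in C(\G).\end{equation}
This map has the form (\ref{e:CS}), so $\norm{F}_{cb}\leq\norm{T}$. By (\ref{e:PW}) again,
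$$F(u^\al_{ij}\ten u^\be_{kl})=\sum_{p=1}^{n_\be}\vphi\big(u^\al_{ij}(u^\be_{pk})^*\big)T^\be_{pl}=\frac{\delta_{\al\be}\delta_{jk}}{n_\al}T^\al_{il}.$$
Hence $\h{F}=T$. Comparison with (\ref{e:units}) also shows that $F(a\ten b)=f(a\star b)$ for $a,b\in\A$, where $f:\A\rightarrow\BE$ is the linear map with $f(u^\al_{il})=T^\al_{il}$. By associativity, $F((a\star b)\ten c)=F(a\ten(b\star c))$ for $a,b,c\in\A$, and by continuity for $a,b,c\in C(\G)$. So $F$ is balanced.
\end{proof}

We have not assumed that convolution is completely bounded. This fact, which is \cite[Proposition 5.4]{ACN}, is a special case of the proposition.

\begin{cor}\label{c:opalg} Let $\G$ be a compact Kac algebra. Convolution extends to a complete contraction $C(\G)\hten C(\G)\rightarrow C(\G)$.
\end{cor}

\begin{proof} Take $E=\LTQ$, and let $F$ be the complete contraction with $\h{F}^\al=u^\al$ for all $\al$. By (\ref{e:units}) and (\ref{e:key}), $F(a\ten b)=a\star b$ for $a,b\in\A$, and hence for $a,b\in C(\G)$.
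\end{proof}

In particular, $(C(\G),\star)$ is a completely contractive Banach algebra. It is also completely isomorphic to an operator algebra, since by Blecher's theorem \cite{B} this holds for any algebra whose product is completely bounded on the Haagerup tensor product. We come to the main result.

\begin{thm}\label{t:main} Let $\G$ be any compact Kac algebra, and give $C(\G)$ the convolution product. The map
$$\Phi:C(\G)^h\ni F\mapsto\h{F}\in\ell^\infty(\h{\G})$$
is a surjective complete isometry and a weak*-weak* homeomorphism. Its pre-adjoint is a completely isometric isomorphism $\ell^1(\h{\G})\cong C(\G)\hten_{C(\G)}C(\G)$.
\end{thm}

\begin{proof} Under (\ref{e:Mn}) and the canonical shuffle $M_n(\prod_\al M_{n_\al})\cong\prod_\al M_{n_\al}(M_n)$, the amplification $\Phi^{(n)}$ is the map of Proposition \ref{p:main} for $E=\C^n$. Hence $\Phi$ is a surjective complete isometry.

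Next, $\Phi^*(\om^\al_{il})$ is evaluation at the element $\sum_pu^\al_{ip}\ten u^\al_{pl}+N$ of $C(\G)\hten_{C(\G)}C(\G)$. The $\om^\al_{il}$ span a dense subspace of $\ell^1(\h{\G})$, so $\Phi^*$ restricts to a map $\Psi:\ell^1(\h{\G})\rightarrow C(\G)\hten_{C(\G)}C(\G)$, and $\Psi^*=\Phi$. Since its adjoint is a surjective complete isometry, so is $\Psi$. Both $\Phi=\Psi^*$ and $\Phi^{-1}=(\Psi^{-1})^*$ are therefore weak*-weak* continuous.
\end{proof}

\begin{remark}\label{r:univ} The results of this section hold equally for the universal $C^*$-algebra $C_u(\G)$, to which $\Gam$, $R$ and $\vphi$ extend from $\A$. In (\ref{e:F}) one lets $a$ and $b$ act on $\LTQ$ through the quotient map $C_u(\G)\rightarrow C(\G)$, and in Corollary \ref{c:opalg} one chooses $E$ so that $C_u(\G)\subseteq\BE$. Nothing else changes.
\end{remark}

\section{Examples from Groups}\label{s:4}

For a compact group $G$, Theorem \ref{t:main} reads $C(G)^h\cong VN(G)$. When $\G$ is the dual of a discrete group $G$, the irreducible co-representations are the unitaries $\lm(s)$, $s\in G$, and (\ref{e:units}) becomes the pointwise product $\lm(s)\star\lm(t)=\delta_{st}\lm(s)$. Theorem \ref{t:main} and Remark \ref{r:univ} then give the following.

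\begin{cor} For every discrete group $G$, the pointwise algebras $C^*_\lm(G)$ and $C^*(G)$ satisfy
$$C^*_\lm(G)^h\cong C^*(G)^h\cong\ell^\infty(G).$$
\end{cor}

This applies, for instance, to $SL_3(\mathbb{Z})$, which is not weakly amenable \cite{H} and so is not covered by \cite{ACN}.

One may instead regard $C^*_\lm(G)$ as a module over the Fourier algebra $A(G)=VN(G)_*$, with $v\cdot\lm(s)=v(s)\lm(s)$. For weakly amenable $G$, its Haagerup dual is shown in \cite[Proposition 5.11]{ACN} to be the row Hilbert space $\ell^2_r(G)\cong\ell^2_c(G)^*$. Our method applies here too. Recall that $M_n(\ell^2_r(G))$ consists of the rows $T=[T_s]_{s\in G}$ with entries in $M_n$ that are bounded as operators $\ell^2(G)\ten\C^n\rightarrow\C^n$.

\begin{prop} For every discrete group $G$,
$$(A(G)\hten_{A(G)}C^*_\lm(G))^*\cong\ell^2_r(G)$$
completely isometrically and weak*-weak* homeomorphically.
\end{prop}

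\begin{proof} Let $F:A(G)\hten C^*_\lm(G)\rightarrow M_n$ be balanced and completely bounded, and put $T_s=F(\delta_s\ten\lm(s))$. As $\delta_s$ is idempotent, $F(\delta_s\ten\lm(t))=F(\delta_s\ten\delta_s\cdot\lm(t))=\delta_{st}T_s$. Finitely supported functions are dense in $A(G)$, so the row $T=[T_s]$ determines $F$.

For a finite set $K\subseteq G$, the row $d=[\delta_s]_{s\in K}$ over $A(G)$ acts on $VN(G)$ as the compression $x\mapsto[\la x\delta_{s^{-1}},\delta_e\ra]_{s\in K}$, so $\norm{d}\leq1$. Applying $F$ entrywise to $d\odot\mathrm{diag}(\lm(s))_{s\in K}$ yields $[T_s]_{s\in K}$. Hence $\norm{T}\leq\norm{F}_{cb}$.

Conversely, given a bounded row $T$, let $V\xi=\delta_e\ten\xi$ for $\xi\in\C^n$, let $M_v$ denote multiplication by $v$ on $\ell^2(G)$, and set
$$F(v\ten x)=T(M_v\ten1)(x\ten1)V.$$
The map $v\mapsto M_v$ is a contraction into a commutative $C^*$-algebra, hence a complete contraction, and (\ref{e:CS}) gives $\norm{F}_{cb}\leq\norm{T}$. Since $F(v\ten\lm(t))=v(t)T_t$, the map $F$ is balanced and its row is $T$. By (\ref{e:Mn}), $F\mapsto T$ is a surjective complete isometry. Both spaces are then reflexive, so it is also a weak*-weak* homeomorphism.
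\end{proof}

\end{document}
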